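\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Sharp stability times for near-linear Hamiltonians and a characterization of effective stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the time of stability of the actions for analytic perturbations of a non-resonant linear Hamiltonian. Its logarithm is governed by the lowest order of a resonance that the averaged perturbation can reach, multiplied by $2\pi$ times the width of analyticity. The estimate is matched by an example for every small size of the perturbation. It contains a theorem of Bounemoura, whose optimality concerns only a sequence of sizes, and for a residual set of frequencies it exceeds it, along other sequences, by more than any prescribed function. We also prove Bounemoura's conjecture that an analytic integrable Hamiltonian, linear or not, is effectively stable if and only if it is rationally steep.
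\end{abstract}

\section{Introduction and results}

\paraga Fix $n\geq2$ and $R>1$. We write $|\,.\,|$ and $|\,.\,|_1$ for the supremum norm and the $\ell^1$ norm of $\C^n$, and we set $\T^n=\R^n/\Z^n$, $B=B_R=\{I\in\R^n \mid |I|<R\}$ and $D=\T^n\times B$. For $s,r>0$, let
\[ W_r=\{I\in\C^n \mid \mathrm{dist}(I,B)<r\},\qquad V_{s,r}=\{\theta\in\C^n/\Z^n \mid |\mathrm{Im}\,\theta|<s\}\times W_r, \]
the distance being that of the supremum norm. If $f$ is holomorphic on $V_{s,r}$ and real for real arguments, $|f|_{s,r}$ denotes the supremum of its modulus, and $|f|_\sigma=|f|_{\sigma,\sigma}$.

We study the solutions $(\theta(t),I(t))$, with initial condition $(\theta_0,I_0)$, of a Hamiltonian
\[ H(\theta,I)=h(I)+f(\theta,I),\qquad |f|_\sigma\leq\eps, \]
where $h$ is real-analytic and bounded on some $W_r$. The actions move with speed $O(\eps)$. Two questions arise: for which $h$ does a drift of order one take much longer than $\eps^{-1}$, and how long does it take? For steep $h$ it takes an exponentially long time, by Nekhoroshev's theorem (\cite{Nek77}, \cite{Nek79}). To address the first question in general, Bounemoura introduced the following notions in \cite{Bou12}. A linear subspace of $\R^n$ is called rational if it is spanned by integer vectors. All dimensions are allowed, including $n$.

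\begin{definition}
The function $h$ is rationally steep if, for every $I_*\in B$ and every rational subspace $\Lambda$, the critical points of the restriction of $h$ to $(I_*+\Lambda)\cap B$ are isolated.
\end{definition}

\begin{definition}
The function $h$ is effectively stable if, given $\sigma>0$, $\delta>0$ and a compact set $\mathcal K\subset B$, there is $\eps_0>0$ such that $|I(t)-I_0|<\delta$ whenever $|f|_\sigma\leq\eps\leq\eps_0$, $I_0\in\mathcal K$ and $|t|\leq\eps^{-1}$.
\end{definition}

He conjectured that the two properties are equivalent, and he proved this for linear $h$ by means of a quantitative estimate. We shall first replace this estimate by a sharp one, and then prove the conjecture in general.

\paraga Let $l(I)=\omega\cdot I$, where $\omega$ is non-resonant, that is $k\cdot\omega\neq0$ for $k\in\Z^n\setminus\{0\}$. We normalize $\omega=(1,\alpha)$ with $|\alpha|<1$. For an integer $Q\geq1$ put
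\[ \Psi(Q)=\max\{\mathrm{dist}(k'\cdot\alpha,\Z)^{-1} \mid k'\in\Z^{n-1},\ 0<|k'|\leq Q\}. \]
Extend $\Psi$ to a continuous non-decreasing function on $[1,+\infty)$, and let $\Delta$ be the inverse of $Q\mapsto Q\Psi(Q)$, with $\Delta(x)=1$ for $x\leq\Psi(1)$. The main theorem of \cite{Bou12} provides constants $c,c_1,c_2>0$ such that, for $h=l$, $\eps$ small and $I_0\in B_{R/2}$,
\begin{equation}\label{old}
|I(t)-I_0|\leq c_1\delta\quad\text{for}\quad |t|\leq\delta\eps^{-1}\exp\left(c_2\Delta(c/\eps)\right),
\end{equation}
whenever $\Delta(c/\eps)^{-1}\leq c_1\delta<R/2$. The Diophantine case goes back to \cite{Fas90}, \cite{Pos93} and \cite{DG96}. The underlying normal form was later obtained by periodic approximations (\cite{BFi13}) and extended to Gevrey and ultra-differentiable classes (\cite{Bou13}, \cite{BFe21}), and longer times were found for generic perturbations (\cite{Bou16}). In the analytic case these works are all expressed through $\Delta$. As far as we know, \eqref{old} is the best available estimate for an arbitrary frequency and an arbitrary perturbation.

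The examples of \cite{Bou12} on the optimality of \eqref{old} concern a sequence $\eps_j\rightarrow0$, and they do not determine $c_2$. We will see that for other values of $\eps$ the estimate \eqref{old} can be very far from the truth. The function which replaces $\Delta$ is
\[ N(\mu)=\min\{|k|_1 \mid k\in\Z^n\setminus\{0\},\ |k\cdot\omega|\leq\mu|k|\},\qquad\mu>0. \]
It is the lowest order of a resonant hyperplane meeting the closed $\ell^1$ ball of centre $\omega$ and radius $\mu$. It is non-increasing, and tends to infinity as $\mu\rightarrow0$.

To obtain exact constants, we keep track of the shift of frequency produced by the average $\bar f(I)=\int_{\T^n}f(\theta,I)\,d\theta$. So we consider, for $0\leq\mu\leq\eps/\sigma$,
\begin{equation}\label{H}\tag{$*$}
\begin{cases}
H(\theta,I)=l(I)+f(\theta,I),\\
|f|_\sigma\leq\eps,\quad \sup_{I\in B}|\nabla\bar f(I)|_1\leq\mu.
\end{cases}
\end{equation}
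This involves no additional hypothesis: by Cauchy's inequality, the last condition always holds with $\mu=\eps/\sigma$.

\paraga Here is our main result.

\begin{theorem}\label{thm1}
Let $\omega$ be non-resonant and $0<\eta<\sigma$. There exist $C=C(n,\sigma,\eta)$ and $\eps_0=\eps_0(n,\sigma,\eta,\omega)>0$ with the following property. Let $H$ be as in \eqref{H} with $\eps\leq\eps_0$, and set
\begin{equation}\label{Krho}
K=N(\mu+\eta\eps),\qquad \rho=\eps\max_{0<|k|_1<K}\frac{e^{-2\pi(\sigma-\eta)|k|_1}}{|k\cdot\omega|}.
\end{equation}
Then every solution satisfies, as long as it stays in $D$,
\[ |I(t)-I_0|\leq C\rho+|t|\,\eps\,e^{-2\pi(\sigma-\eta)K}. \]
\end{theorem}

The next statement compares this with \eqref{old}.

\begin{proposition}\label{compare}
\begin{itemize}
\item[(i)] $N(\mu)\geq\Delta(1/\mu)$ for all $\mu>0$.
\item[(ii)] For every $c>0$, $\rho\,\Delta(c/\eps)\rightarrow0$ as $\eps\rightarrow0$, uniformly in $\mu$.
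\item[(iii)] Let $\varphi:[1,+\infty)\rightarrow\R$ be any increasing function. For a residual set of $\alpha\in(-1,1)^{n-1}$ and every $A\geq1$, there are arbitrarily small $\mu$ such that $N(\mu)\geq\varphi(\Delta(A/\mu))$.
\end{itemize}
\end{proposition}

Take $\eta=\sigma/2$ and $\mu=\eps/\sigma$. By (i) and (ii), Theorem~\ref{thm1} implies \eqref{old} with $c=(\sigma^{-1}+\eta)^{-1}$, $c_1=2$ and $c_2=\pi\sigma$. By (iii), no choice of constants in \eqref{old} gives Theorem~\ref{thm1}. Note also that $\rho=O(\eps)$ as soon as $|k\cdot\omega|^{-1}=O(e^{2\pi(\sigma-\eta)|k|_1})$. A radius of confinement of order $\eps$ was obtained in \cite{Fas90} for Diophantine frequencies.

Up to the arbitrarily small loss $\eta$, both terms in Theorem~\ref{thm1} are attained, and this for every $\eps$.

\begin{theorem}\label{thm2}
Let $\omega$ be non-resonant, $\eps>0$ and $0<\mu<\eps/(R+\sigma)$.
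\begin{itemize}
\item[(i)] There is an entire Hamiltonian as in \eqref{H} having a solution with $I_0=0$ and
\[ |I(t)-I_0|\geq|t|\left(\eps-(R+\sigma)\mu\right)e^{-2\pi\sigma N(\mu)},\qquad t\in\R. \]
\item[(ii)] For each $k\in\Z^n\setminus\{0\}$, there is an entire Hamiltonian as in \eqref{H} having a solution with $I_0=0$ and
\[ |I(t)-I_0|\geq\eps\,\frac{e^{-2\pi\sigma|k|_1}}{|k\cdot\omega|}\quad\text{at the time}\quad t=\frac1{2|k\cdot\omega|}. \]
\end{itemize}
\end{theorem}

Fix $0<\delta<R/2$. Let $T(\eps,\mu)$ be the infimum of the times $|t|$ at which $|I(t)-I_0|=\delta$, over all $H$ as in \eqref{H} and all solutions with $I_0\in B_{R/2}$. Thus $T(\eps)=T(\eps,\eps/\sigma)$ is the time of stability for the whole ball $|f|_\sigma\leq\eps$.

\begin{corollary}\label{cor}
Let $0<\eta<\sigma$ and $0<\lambda<(R+\sigma)^{-1}$. For all sufficiently small $\eps$,
\begin{gather}
2\pi(\sigma-\eta)\,N\big((\sigma^{-1}+\eta)\eps\big)\leq\ln\big(\eps T(\eps)\big)\leq2\pi(\sigma+\eta)\,N\Big(\frac{\eps}{R+\sigma+\eta}\Big),\label{T1}\\
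2\pi(\sigma-\eta)\,N\big((\lambda+\eta)\eps\big)\leq\ln\big(\eps T(\eps,\lambda\eps)\big)\leq2\pi(\sigma+\eta)\,N(\lambda\eps).\label{T2}
\end{gather}
Moreover, the ratio $\ln(\eps T(\eps,\lambda\eps))/(2\pi\sigma N(\lambda\eps))$ tends to $1$ in logarithmic density: for each $\zeta>0$, the set of $x\in[0,X]$ such that the ratio at $\eps=e^{-x}$ differs from $1$ by more than $\zeta$ has measure $o(X)$.
\end{corollary}

Let us explain the gain. The normal forms of \cite{Pos93} and \cite{DG96} remove the harmonics of order at most $K$ when all the corresponding divisors are large compared with $K\eps$, and this leads to $\Delta$. We only need each divisor $|k\cdot\omega|$ to exceed $(\mu+\eta\eps)|k|$. A very small divisor of low order is then harmless, provided the perturbation is too weak to make it vanish.

The idea of eliminating all the harmonics in a cone $|k\cdot\omega|>\gamma|k|$ comes from renormalization theory, see Koch \cite{Koc99} and also \cite{KLM06}. The iteration we use is a standard quadratic one. Precise exponents in quasi-periodic averaging were studied in \cite{Sim94} and \cite{PT00}, and a normal form with a small loss of analyticity is proved in \cite{BC20}, under a smallness condition stronger than the classical one. The examples in Theorem~\ref{thm2} are of the same elementary type as those of \cite{Bou12}.

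\paraga We now return to a general analytic $h$.

\begin{theorem}\label{thm3}
The following properties are equivalent.
\begin{itemize}
\item[(a)] The function $h$ is rationally steep.
\item[(b)] Given $\delta>0$, $L>0$ and a compact set $\mathcal K\subset B$, there is $\eps_0>0$ such that, for every $f$ of class $C^2$ with $|f|_{C^2(D)}\leq\eps\leq\eps_0$, the solutions of $h+f$ with $I_0\in\mathcal K$ satisfy $|I(t)-I_0|<\delta$ for $|t|\leq L\eps^{-1}$.
\item[(c)] The function $h$ is effectively stable.
\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) is essentially due to Nekhoroshev \cite{Nek79} and Niederman \cite{Nie06}. The converse was known for linear $h$, and under quantitative hypotheses such as steepness or Diophantine steepness (\cite{Nie07}, \cite{BN12}). See \cite{BK14} for a discussion of the conjecture when $n=2$.

Our proof uses no normal form. We pass to a weak limit in the fast variables, in the spirit of \cite{AV96}, and we show by a stratification argument that the limiting slow motion is constant. Analytic geometry was brought into the study of steepness in \cite{Ily86} and \cite{Nie06}.

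\paraga Section~\ref{proofs} contains the proofs, in the order of the statements, and Section~\ref{comments} some consequences and remaining questions. The notation $u\lesssim v$ means that $u\leq Cv$ for a constant $C$ depending only on $n$, $\sigma$ and $\eta$.

\section{Proof of the results}\label{proofs}

\paraga Theorem~\ref{thm1} rests on the following normal form. We use the bracket $\{u,v\}=\partial_\theta u\cdot\partial_Iv-\partial_Iu\cdot\partial_\theta v$, so that the flow $X_\chi^t$ of a Hamiltonian $\chi$ satisfies $\frac{d}{dt}\,u\circ X^t_\chi=\{u,\chi\}\circ X^t_\chi$. Recall that the Fourier coefficients of a function on $V_{s,r}$ satisfy $|u_k(I)|\leq|u|_{s,r}e^{-2\pi s|k|_1}$ on $W_r$.

\begin{lemma}\label{normal}
There exist $d=d(n,\sigma,\eta)>0$ and $\eps_0=\eps_0(n,\sigma,\eta,\omega)>0$ such that, for $H$ as in \eqref{H} with $\eps\leq\eps_0$, and $K,\rho$ as in \eqref{Krho}, there is a real-analytic symplectic embedding $\Phi:V_{d,d}\rightarrow V_{\sigma,\sigma}$ with
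\[ H\circ\Phi=l+g+F,\qquad g=g(I),\qquad |F|_{d,d}\lesssim\eps\,e^{-2\pi(\sigma-\eta/2)K}. \]
Moreover, each $(\theta,I)\in D$ is the image of a real point $(\theta',I')$, and $|I'-I|\lesssim\rho$.
\end{lemma}

\begin{proof}
\emph{Domains.} The second derivatives of $\bar f$ are $\lesssim\eps$ on $W_{\sigma/2}$. Hence we can fix $0<d\leq\eta/8$, depending only on $n,\sigma,\eta$, such that
\begin{equation}\label{grad0}
|\nabla\bar f(I)|_1\leq\mu+\eta\eps/4,\qquad I\in W_{3d}.
\end{equation}
Let $d_j=2^{-j-3}d$ for $j\geq0$, so that $\sum_j d_j=d/4$, and define
\[ s_0=\sigma,\quad r_0=3d,\quad s_{j+1}=s_j-4d_j,\quad r_{j+1}=r_j-4d_j. \]
Then $s_j>\sigma-d>2d$ and $r_j>2d$. We write $V_j^{(m)}=V_{s_j-md_j,\,r_j-md_j}$ and $V_j=V_j^{(0)}$, so that $V_{j+1}=V_j^{(4)}$.

\medskip

\emph{Divisors.} Since $\mu\leq\eps/\sigma$, the integer $K$ tends to infinity as $\eps\rightarrow0$, uniformly in $\mu$. By its definition,
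\begin{equation}\label{cone}
|k\cdot\omega|>(\mu+\eta\eps)|k|\geq\eta\eps,\qquad0<|k|_1<K.
\end{equation}
For these $k$, and any $w\in\C^n$ with $|w|_1\leq\mu+\eta\eps/2$, it follows that
\begin{equation}\label{div}
|k\cdot(\omega+w)|\geq\frac{\eta\eps/2}{\mu+\eta\eps}\,|k\cdot\omega|\geq\frac{\eta}{2(\sigma^{-1}+\eta)}\,|k\cdot\omega|.
\end{equation}
It also follows from \eqref{cone} that
\[ S_j:=\sum_{0<|k|_1<K}\frac{\eps\,e^{-2\pi d_j|k|_1}}{|k\cdot\omega|}\leq\sum_{k\neq0}e^{-2\pi d_j|k|_1}\min\Big\{\frac1\eta,\frac{\eps}{|k\cdot\omega|}\Big\}. \]
As $\sum_ke^{-2\pi d_j|k|_1}=\coth(\pi d_j)^n\lesssim2^{nj}$, we obtain
\begin{equation}\label{S}
S_j\lesssim2^{nj},\qquad \lim_{\eps\rightarrow0}S_0=0.
\end{equation}
The limit follows from dominated convergence. It is uniform in $\mu$, with a rate depending only on $n,\sigma,\eta,\omega$.

\medskip

\emph{Iteration.} Put $a_0=1$ and $a_j=a\,2^{-(2n+2)j}$ for $j\geq1$. The number $0<a<1$ will be taken small in terms of $n,\sigma,\eta$, and $\eps_0$ is chosen afterwards. The implicit constants below depend neither on $j$ nor on $a$. Starting with $f_0=f$, we construct real-analytic functions $f_j$ such that
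\begin{equation}\label{ind}
|f_j|_{s_j,r_j}\leq\eps a_j.
\end{equation}
Suppose that $f_0,\dots,f_j$ are known. Split $f_j=\bar f_j+f_j^-+f_j^+$, where $f_j^-$ contains the harmonics with $0<|k|_1<K$ and $f_j^+$ those with $|k|_1\geq K$. Let $g_j=\bar f_0+\dots+\bar f_j$. By \eqref{grad0} and Cauchy's inequality, on $W_{r_j-d_j}$ we have
\[ |\nabla g_j|_1\leq\mu+\eta\eps/4+\eps\sum_{i\geq1}a_i/d_i\leq\mu+\eta\eps/2 \]
if $a$ is small. By \eqref{div}, the function
\[ \chi_j(\theta,I)=\sum_{0<|k|_1<K}\frac{f_{j,k}(I)\,e^{2\pi ik\cdot\theta}}{2\pi i\,k\cdot(\omega+\nabla g_j(I))} \]
is then real-analytic on $V_j^{(1)}$. It solves $\{l+g_j,\chi_j\}=-f_j^-$, and on $V_j^{(1)}$
\begin{equation}\label{chi}
|\chi_j|\lesssim a_jS_j,\qquad|f_j^-|\lesssim\eps a_j2^{nj}.
\end{equation}
So the Hamiltonian vector field of $\chi_j$ is $\lesssim2^ja_jS_j$ on $V_j^{(2)}$. By \eqref{S} it is at most $d_j$ there: for $j\geq1$ because $2^ja_jS_j\lesssim a2^{-(n+1)j}$ and $a$ is small, and for $j=0$ because $\eps$ is small. Hence for $|t|\leq1$ the flow $X^t_{\chi_j}$ maps $V_{j+1}$ into $V_j^{(2)}$ and moves points by at most $d_j$. Let $\Phi_j=X^1_{\chi_j}$. Integrating the derivative of $t\mapsto(l+g_j+tf_j^-)\circ X^t_{\chi_j}$, we get
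\begin{equation}\label{step}
(l+g_j+f_j^-)\circ\Phi_j=l+g_j+f_{j+1},\qquad f_{j+1}:=\int_0^1t\,\{f_j^-,\chi_j\}\circ X_{\chi_j}^t\,dt.
\end{equation}
By \eqref{chi} and Cauchy's inequality,
\[ |f_{j+1}|_{s_{j+1},r_{j+1}}\lesssim\eps a_j^2\,2^{(n+2)j}S_j. \]
For $j\geq1$ the right-hand side is $\lesssim a\,\eps a_{j+1}$, so \eqref{ind} holds at rank $j+1$ if $a$ is small. This fixes $a$. For $j=0$ the right-hand side is $\eps S_0$, so \eqref{ind} holds at rank $1$ if $\eps_0$ is small. The induction is complete.

\medskip

\emph{Remainder.} The terms $f_j^+$ were left out of the iteration, and we now collect them. Choose $J\geq1$ with $a_J\leq e^{-2\pi\sigma K}$, and let $\Phi=\Phi_0\circ\dots\circ\Phi_{J-1}$, which is defined on $V_J\supset V_{d,d}$. We have $H=l+g_0+f_0^-+f_0^+$ and $g_j+f_{j+1}=g_{j+1}+f_{j+1}^-+f_{j+1}^+$. Thus \eqref{step} gives
\[ H\circ\Phi=l+g_{J-1}+F,\qquad F=f_J+\sum_{j=0}^{J-1}f_j^+\circ\Phi_j\circ\dots\circ\Phi_{J-1}. \]
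Each of these compositions moves points by at most $d/4$, so it sends $V_{d,d}$ into $V_{2d,2d}$. Moreover,
\[ |f_j^+|_{2d,2d}\leq\eps a_j\sum_{|k|_1\geq K}e^{-2\pi(\sigma-3d)|k|_1}\lesssim\eps a_j\,e^{-2\pi(\sigma-4d)K}. \]
Since $\sum_ja_j\leq2$ and $4d\leq\eta/2$, the estimate on $F$ follows.

\medskip

\emph{Displacement of the actions.} Given $(\theta,I)\in D$, apply successively $X_{\chi_0}^{-1},\dots,X_{\chi_{J-1}}^{-1}$. The trajectories are real and stay within $d/4$ of $(\theta,I)$. They end at a point $(\theta',I')\in V_{d,d}$ whose image by $\Phi$ is $(\theta,I)$. At real points, \eqref{div} and \eqref{ind} give
\[ |\partial_\theta\chi_j|\lesssim a_j\sum_{0<|k|_1<K}\frac{\eps\,|k|\,e^{-2\pi(\sigma-d)|k|_1}}{|k\cdot\omega|}\leq a_j\,\rho\sum_{k\in\Z^n}|k|\,e^{-2\pi(\eta-d)|k|_1}\lesssim a_j\,\rho. \]
Summing over $j$, we find $|I'-I|\lesssim\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
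The preimage by $\Phi$ of a solution of $H$ in $D$ is a real solution $(\theta'(t),I'(t))$ of $l+g+F$. By Cauchy's inequality,
\[ \Big|\frac{d}{dt}I'(t)\Big|\leq d^{-1}|F|_{d,d}\lesssim e^{-\pi\eta K}\,\eps\,e^{-2\pi(\sigma-\eta)K}. \]
For $\eps_0$ small, $K$ is so large that the factor $e^{-\pi\eta K}$ absorbs the implicit constant. We integrate, and use $|I'-I|\lesssim\rho$ at the times $0$ and $t$.
\end{proof}

\paraga We next compare the functions $N$ and $\Delta$.

\begin{proof}[Proof of Proposition~\ref{compare}]
For $k=(k_0,k')\in(\Z\times\Z^{n-1})\setminus\{0\}$ we have
\begin{equation}\label{psi}
|k\cdot\omega|^{-1}\leq\Psi(|k|).
\end{equation}
This follows from the definition of $\Psi$ if $k'\neq0$, and from $\Psi\geq2$ if $k'=0$.

(i) If $k$ realizes the minimum $N=N(\mu)$, then $N\Psi(N)\geq|k|/|k\cdot\omega|\geq1/\mu$.

(ii) Let $Q=\Delta(c/\eps)$ and $s=2\pi(\sigma-\eta)$. As $\eps\rightarrow0$, we have $Q\rightarrow+\infty$ and $\eps Q=c/\Psi(Q)\rightarrow0$. Using \eqref{psi} for $|k|_1\leq Q$ and \eqref{cone} for $Q<|k|_1<K$, we get
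\[ \rho\,Q\leq\sup_{k\neq0}\Big(e^{-s|k|_1}\min\Big\{c,\frac{\eps Q}{|k\cdot\omega|}\Big\}\Big)+\eta^{-1}Qe^{-sQ}, \]
and both terms tend to zero.

(iii) Consider a vector $\omega_*=(1,\alpha_*)$ whose integer relations are exactly the multiples of one vector $k\neq0$. Such $\alpha_*$ are dense in $(-1,1)^{n-1}$. For a non-resonant $\omega=(1,\alpha)$, put $\mu=|k\cdot\omega|/(2|k|)$. For each integer $m\geq1$, \eqref{psi} gives $2m|k|\,\Psi(2m|k|)\geq m/\mu$, that is
\[ \Delta(m/\mu)\leq2m|k|. \]
Now let $\omega\rightarrow\omega_*$, so that $\mu\rightarrow0$. No non-zero multiple of $k$ satisfies the inequality defining $N(\mu)$. Any other given integer vector is not orthogonal to $\omega_*$, so it eventually fails to satisfy it. Hence $N(\mu)\rightarrow+\infty$. Consequently, for each $m$ there is an open dense set $U_m$ such that every $\alpha\in U_m$ with $\omega$ non-resonant admits some $\mu<1/m$ with $N(\mu)\geq\varphi(\Delta(m/\mu))$. The non-resonant elements of $\bigcap_mU_m$ form the required residual set.
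\end{proof}

\paraga We turn to the examples and to the time of stability.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Let $k$ realize the minimum $N(\mu)$, and choose an index $i$ with $|k_i|=|k|$. Let $v$ be the vector whose only non-zero component is $v_i=-(k\cdot\omega)/k_i$. Then $|v|_1\leq\mu$ and $k\cdot(\omega+v)=0$. Take
\[ f(\theta,I)=v\cdot I-b\sin(2\pi k\cdot\theta),\qquad b=\left(\eps-(R+\sigma)\mu\right)e^{-2\pi\sigma|k|_1}. \]
On $V_{\sigma,\sigma}$ we have $|v\cdot I|\leq(R+\sigma)\mu$ and $|\sin(2\pi k\cdot\theta)|\leq e^{2\pi\sigma|k|_1}$. Also $\nabla\bar f=v$, so $l+f$ is as in \eqref{H}. It has the solution $\theta(t)=t(\omega+v)$, $I(t)=2\pi bt\,k$.

(ii) Take $f(\theta)=\eps e^{-2\pi\sigma|k|_1}\cos(2\pi k\cdot\theta)$. Then $|f|_\sigma\leq\eps$, $\bar f=0$, and
\[ \theta(t)=t\omega,\qquad I(t)=\eps e^{-2\pi\sigma|k|_1}\,\frac{1-\cos(2\pi t\,k\cdot\omega)}{k\cdot\omega}\,k \]
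is a solution with the stated property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm1} with $\eta/2$ in place of $\eta$. By Proposition~\ref{compare}(ii), $C\rho\leq\delta/2$ for small $\eps$. As $N$ is non-increasing, we obtain
\[ \eps T(\eps,\mu)\geq\frac\delta2\,e^{2\pi(\sigma-\eta/2)N(\mu+\eta\eps)}. \]
On the other hand, Theorem~\ref{thm2}(i) gives
\[ \eps T(\eps)\leq\eps T(\eps,\lambda\eps)\leq\frac{\delta}{1-(R+\sigma)\lambda}\,e^{2\pi\sigma N(\lambda\eps)}. \]
Since $N$ tends to infinity, the constant factors can be absorbed. The choice $\mu=\lambda\eps$ gives \eqref{T2}. The choices $\mu=\eps/\sigma$ and $\lambda=(R+\sigma+\eta)^{-1}$ give \eqref{T1}.

For the last assertion, note that $N(\mu)\leq4/\mu$ for $\mu\leq1$. Indeed, one can take $k=(-p,q,0,\dots,0)$, with $q=\lceil1/\mu\rceil$ and $p$ the integer nearest to $q\alpha_1$. Hence $\psi(x)=\ln N(\lambda e^{-x})$ is non-negative, non-decreasing, and at most $x+\ln(4/\lambda)$ for $x\geq0$. With $y=\ln(1+\eta/\lambda)$,
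\[ \int_0^X\big(\psi(x)-\psi(x-y)\big)\,dx\leq y\,\psi(X), \]
so the set where the integrand exceeds $\sqrt y$ has upper density at most $\sqrt y$. For large $x$ outside this set, \eqref{T2} places the ratio between $(1-\eta/\sigma)e^{-\sqrt y}$ and $1+\eta/\sigma$. It remains to let $\eta\rightarrow0$.
\end{proof}

\paraga We finally prove Theorem~\ref{thm3}. For $I\in B$, let $\Lambda(I)$ be the rational subspace spanned by the vectors $k\in\Z^n$ such that $k\cdot\nabla h(I)=0$. The first lemma says that a limit of drifting solutions can only move in the directions $\Lambda(I)$.

\begin{lemma}\label{limit}
Let $\mathcal K'\subset B$ be compact, $L>0$, and $t_j\rightarrow+\infty$. Let $f_j$ satisfy $t_j|f_j|_{C^2(D)}\leq L$, and let $(\theta_j,I_j):[0,t_j]\rightarrow\T^n\times\mathcal K'$ be a solution of $h+f_j$. Then a subsequence of the curves $x_j(\tau)=I_j(t_j\tau)$ converges uniformly on $[0,1]$ to a Lipschitz curve $x$, and $\dot x(\tau)\in\Lambda(x(\tau))$ for almost every $\tau$.
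\end{lemma}

\begin{proof}
Put $\phi_j(\tau)=\theta_j(t_j\tau)$ and $G_j=-t_j\partial_\theta f_j$, so that $\dot x_j=G_j(\phi_j,x_j)$. The maps $G_j$ and $x_j$ are uniformly bounded and uniformly Lipschitz. After a diagonal extraction we may assume that:
\begin{itemize}
\item $x_j\rightarrow x$ uniformly, and $\dot x_j\rightarrow\dot x$ weakly in $L^2(0,1)$;
\item $G_j\rightarrow G$ uniformly on $\T^n\times\mathcal K'$;
\item for each $k\in\Z^n$, the functions $e_{k,j}=e^{2\pi ik\cdot\phi_j}$ have a weak limit $u_k$ in $L^2(0,1)$.
\end{itemize}
The equation for the angles gives
\[ t_j^{-1}\dot e_{k,j}=2\pi i\,k\cdot\big(\nabla h(x_j)+\partial_If_j(\phi_j,x_j)\big)\,e_{k,j}. \]
The left-hand side tends to zero in the sense of distributions, and the right-hand side tends weakly to $2\pi i\,(k\cdot\nabla h(x))\,u_k$. So, for almost every $\tau$ and all $k\in\Z^n$,
\begin{equation}\label{uk}
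u_k(\tau)\neq0\quad\Longrightarrow\quad k\in\Lambda(x(\tau)).
\end{equation}

Since $G_j$ is a gradient in $\theta$, its $k$-th Fourier coefficient belongs to $\C k$. The same is therefore true of the Fourier coefficient $\hat G_k(I)$ of $G$. In particular $\hat G_0=0$. The Fej\'er means of $G$,
\[ G^M(\theta,I)=\sum_{|k|\leq M}c_k^M\,\hat G_k(I)\,e^{2\pi ik\cdot\theta}, \]
converge to $G$ uniformly on $\T^n\times\mathcal K'$. For fixed $M$, the functions $G^M(\phi_j,x_j)$ converge weakly to
\[ w^M=\sum_{|k|\leq M}c_k^M\,\hat G_k(x)\,u_k. \]
By \eqref{uk}, $w^M(\tau)$ lies in the complexification of $\Lambda(x(\tau))$ for almost every $\tau$. By weak lower semicontinuity of the norm,
\[ \|\dot x-w^M\|_{L^2}\leq\sup_{\T^n\times\mathcal K'}|G-G^M|. \]
Hence a subsequence of $w^M$ converges to $\dot x$ almost everywhere. As $\dot x$ is real, the lemma follows.
\end{proof}

The second lemma uses the following classical theorem of \L ojasiewicz (see \cite[\S2]{BM88}): \emph{a subset of a real-analytic manifold which is, near each point of the manifold, the zero set of finitely many analytic functions, has a locally finite partition into connected embedded analytic submanifolds.} We call these submanifolds strata. In our setting there are at most countably many.

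\begin{lemma}\label{geometry}
Let $h$ be analytic and rationally steep. If $x:[0,1]\rightarrow B$ is Lipschitz and $\dot x(\tau)\in\Lambda(x(\tau))$ almost everywhere, then $x$ is constant.
\end{lemma}

\begin{proof}
Fix a rational subspace $\Lambda$. Let $P:\R^n\rightarrow\R^n/\Lambda$ be the projection, and let
\[ Z_\Lambda=\{I\in B \mid \nabla h(I)\perp\Lambda\}. \]
The set $Z_\Lambda\cap(I_*+\Lambda)$ is the critical set of the restriction of $h$ to $(I_*+\Lambda)\cap B$. Thus the fibres of $P|_{Z_\Lambda}$ are discrete.

We claim that every connected analytic submanifold $M\subset Z_\Lambda$ is a countable union of submanifolds $S$ such that
\begin{equation}\label{transverse}
T_IS\cap\Lambda=\{0\}\quad\text{for all }I\in S.
\end{equation}
We argue by induction on $m=\dim M$, the case $m=0$ being trivial. The rank of $P|_M$ is maximal on a non-empty open subset of $M$. If this maximum were less than $m$, the constant rank theorem would produce fibres of positive dimension. So the set $M'$ where the rank is less than $m$ is a proper analytic subset of $M$. The open part $M\setminus M'$ satisfies \eqref{transverse}. Since $M$ is connected, $M'$ has empty interior, so its strata have dimension less than $m$ and the induction hypothesis applies to them. This proves the claim. Applying it to the strata of $Z_\Lambda$, we cover $Z_\Lambda$ by countably many submanifolds satisfying \eqref{transverse}.

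Let $S$ be one of them. If $\tau$ is a non-isolated point of $x^{-1}(S)$ at which $x$ is differentiable, then $\dot x(\tau)\in T_{x(\tau)}S$. If moreover $\dot x(\tau)\in\Lambda$, then $\dot x(\tau)=0$. The isolated points of $x^{-1}(S)$ form a countable set. Therefore
\[ E_\Lambda=\{\tau \mid x(\tau)\in Z_\Lambda,\ \dot x(\tau)\text{ exists and belongs to }\Lambda\setminus\{0\}\} \]
is countable. There are countably many rational subspaces, so $\bigcup_\Lambda E_\Lambda$ is countable too. Finally, every $I\in B$ belongs to $Z_{\Lambda(I)}$. By hypothesis, almost every $\tau$ with $\dot x(\tau)\neq0$ thus lies in this union. So $\dot x=0$ almost everywhere, and $x$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a)$\Rightarrow$(b). Suppose that (b) fails for some $\delta,L,\mathcal K$. Decreasing $\delta$, we may assume that the closed $\delta$-neighbourhood $\mathcal K'$ of $\mathcal K$ lies in $B$. There are then $\eps_j\rightarrow0$, functions $f_j$ with $|f_j|_{C^2(D)}\leq\eps_j$, and solutions with $I_j(0)\in\mathcal K$ which first reach $|I_j(t_j)-I_j(0)|=\delta$ at a time $t_j$ with $|t_j|\leq L/\eps_j$. Passing to a subsequence, and changing the signs of $h$ and $f_j$ if necessary, we may assume $t_j>0$. Since $|\dot I_j|\leq\eps_j$, we have $t_j\geq\delta/\eps_j\rightarrow+\infty$. Lemma~\ref{limit} yields a curve $x$ with $|x(1)-x(0)|=\delta$, which contradicts Lemma~\ref{geometry}.

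(b)$\Rightarrow$(c). This follows from Cauchy's inequalities, $L$ being arbitrary.

(c)$\Rightarrow$(a). The mechanism is that of \cite{Nek79}. We give the details in order to obtain a perturbation which is analytic on the whole domain. Suppose that the critical set $Z$ of the restriction of $h$ to $(I_*+\Lambda)\cap B$ has a non-isolated point, where $\Lambda$ has a basis $k_1,\dots,k_p\in\Z^n$. By local finiteness, some stratum of $Z$ has positive dimension, so $Z$ contains a regular analytic arc $\gamma$.

Let $\mathcal A$ be the real algebra generated by the constants, the coordinates and all the partial derivatives of $h$. It is stable under differentiation, and there is $\sigma>0$ such that each of its elements is holomorphic and bounded on $W_\sigma$. Let $\mathcal J\subset\mathcal A$ be the ideal of the elements vanishing on $\gamma$. Let $m\leq n-1$ be the maximum, over $I\in\gamma$, of the rank of $\{dg(I) \mid g\in\mathcal J\}$, attained at a point $x_0$. After renumbering the coordinates, there are $g_1,\dots,g_m\in\mathcal J$ whose Jacobian with respect to $I_1,\dots,I_m$ does not vanish at $x_0$. The formula
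\[ Yg=\det\frac{\partial(g_1,\dots,g_m,g)}{\partial(I_1,\dots,I_{m+1})} \]
defines a vector field $Y$ with components in $\mathcal A$ and $Y(x_0)\neq0$. By the maximality of $m$, we have $Y\mathcal J\subset\mathcal J$. Let $\xi$ be the local integral curve of $Y$ with $\xi(0)=x_0$. For $g\in\mathcal J$, all the derivatives of the analytic function $g\circ\xi$ vanish at $0$, so $g\circ\xi=0$. The affine equations of $I_*+\Lambda$ and the functions $k_i\cdot\nabla h$ belong to $\mathcal J$. Hence $\xi$ lies in $Z$, and in particular $\dot\xi\in\Lambda$.

Write the orthogonal projection of $Y$ on $\Lambda$ as $\sum_ib_i(I)k_i$, with $b_i\in\mathcal A$, and set
\[ F(\theta,I)=-\frac1{2\pi}\sum_{i=1}^pb_i(I)\sin(2\pi k_i\cdot\theta),\qquad f=\frac{\eps F}{|F|_\sigma}. \]
Consider the curve
\[ I(t)=\xi\big(\eps t/|F|_\sigma\big),\qquad\theta(t)=\int_0^t\nabla h(I(t'))\,dt'. \]
Along it $k_i\cdot\theta(t)=0$ for all $i$, so $\partial_IF=0$ and $-\partial_\theta F=Y$. It is therefore a solution of $h+f$. Since $\dot\xi(0)\neq0$, its actions move by a positive amount independent of $\eps$ within the time $\eps^{-1}$. Thus $h$ is not effectively stable.
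\end{proof}

\section{Further comments}\label{comments}

\paraga For $n=2$, the function $N$ can be read from the convergents $p_j/q_j$ of $\alpha$. With $\mu_j=|\alpha-p_j/q_j|$, which lies between $(2q_jq_{j+1})^{-1}$ and $(q_jq_{j+1})^{-1}$, one has
\[ q_{j+1}/2<N(\mu)\leq2q_{j+1}\qquad\text{for }\mu_{j+1}\leq\mu<\mu_j. \]
The upper bound comes from $k=(-p_{j+1},q_{j+1})$. For the lower bound, let $k\neq0$ satisfy $|k\cdot\omega|\leq\mu|k|$, and put $v=(1,p_j/q_j)$. If $k\cdot v=0$, then $|k\cdot\omega|=\mu_j|k|$, which is excluded. Hence $1/q_j\leq|k\cdot v|<2\mu_j|k|$, and $|k|>q_{j+1}/2$.

Let $\beta=\limsup_j(\ln q_{j+1}/\ln q_j)\in[1,+\infty]$ be the Diophantine exponent of $\alpha$. Together with \eqref{T1}, the above bounds give
\[ \liminf_{\eps\rightarrow0}\frac{\ln\ln(\eps T(\eps))}{\ln(1/\eps)}=\frac1{1+\beta},\qquad\limsup_{\eps\rightarrow0}\frac{\ln\ln(\eps T(\eps))}{\ln(1/\eps)}=1-\frac1{1+\beta}. \]
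The first number is the classical exponent of stability. The second exceeds $1/2$ as soon as $\beta>1$, and equals $1$ for Liouville numbers. It cannot be obtained from \eqref{old}, since $\Delta(x)=O(\sqrt x)$ by Dirichlet's theorem. Good rational approximations thus shorten the time of stability at some scales and lengthen it at others.

\paraga Theorem~\ref{thm1} applies near an invariant Lagrangian torus with any non-resonant frequency. Let $H=\omega\cdot I+O(|I|^2)$ be real-analytic and bounded for $|\mathrm{Im}\,\theta|<\sigma$ and $I$ in a complex neighbourhood of the origin. For small $r$, the rescaled Hamiltonian $r^{-1}H(\theta,rI)$ is as in \eqref{H}, with $R=4$ and $\eps$ proportional to $r$. Hence for each $0<\eta<\sigma$ there is a constant $M$ such that, for $r$ small, the solutions with $|I_0|\leq r$ satisfy
\[ |I(t)|\leq2r\quad\text{for}\quad|t|\leq(Mr)^{-1}e^{2\pi(\sigma-\eta)N(Mr)}. \]
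We make no claim of optimality here, since the perturbation has a special form.

\paraga Some questions remain. In \eqref{T2} both the factor $2\pi\sigma$ and the argument of $N$ are sharp. In \eqref{T1} the two arguments of $N$ differ by a bounded factor, which comes from estimating $\nabla\bar f$ by $|f|_\sigma$, and we have not determined the best constant there. For a non-linear rationally steep $h$, Theorem~\ref{thm3} shows that $\eps$ times the time of stability tends to infinity, but the compactness argument gives no rate. Lastly, in the proof of stability the analyticity of $h$ is used only in Lemma~\ref{geometry}, and we do not know whether (a) implies (b) when $h$ is merely smooth.

\end{document}
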